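\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Controllability without bound states]{On the controllability problem for acoustic scattering without bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave equation in $\R^3$ with a smooth compactly supported potential, controlled by spherical waves that converge to a point. Belishev and Vakulenko asked whether this system is always controllable when there are no bound states. We show that the answer is negative, even for nonnegative potentials. The centres at which controllability fails, called $s$-points, can enclose a region and persist under perturbations of the potential. They can have any order greater than one, and the space of unreachable states can have arbitrarily large dimension. The same construction gives nonnegative potentials for which Newton's generalized Marchenko equation is not uniquely solvable. We also prove that every $s$-point has finite order, and we express the number of unreachable states as the corank of a finite matrix.
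\end{abstract}

\maketitle

\section{Introduction}

Many methods of acoustic imaging and of inverse scattering rely on waves that are sent from far away and converge to a chosen point of the medium. One needs to know which states such waves can produce at the moment when their front reaches this point. For sources on the boundary of a body, approximate controllability in the region filled by the waves is the basis of the boundary control method, see Belishev~\cite{B}. For sources at infinity the situation is different. Belishev and Vakulenko~\cite{BV08} found that the equation $u_{tt}-\Delta u+qu=0$ in $\R^3$ may have a finite-dimensional space of unreachable states. A centre for which this happens is called an \emph{$s$-point}. At such a point there is an incoming wave which turns back and leaves without any reverberation.

The same difficulty appears in the frequency domain. Newton~\cite{N80,N89} reduced the three-dimensional inverse scattering problem to a Riemann--Hilbert problem, or a generalized Marchenko equation, which has to be solved for each point of space. Its relation to the Wiener--Hopf factorization of the scattering matrix was studied by Newton~\cite{N90} and by Aktosun and van der Mee~\cite{AM}. On the half line the required factorization is given by the Jost function whenever there are no bound states. It is natural to expect the same in three dimensions.

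Belishev and Vakulenko~\cite{BV10} related $s$-points to the failure of Newton's factorization and to the degeneration of jets of polynomially growing solutions at zero energy. They showed that $s$-points of the first order occur exactly when $-\Delta+q$ has negative eigenvalues. Their recent paper~\cite{BV26} lists the following questions as open.
\begin{enumerate}
\item Does the absence of bound states ensure controllability, that is, the absence of $s$-points of all orders?
\item What is the dimension of the spaces of null controls and of unreachable states at an $s$-point of order $m>1$?
\item Does every $s$-point have finite order?
\end{enumerate}

We answer all three. The main result is the negative answer to the first question. For every $m\geqslant2$ there is a smooth potential $q\geqslant0$ with an $s$-point of order $m$, and $s$-points occur for an open set of potentials without bound states (Theorem~\ref{T2}). The dimension in the second question is the corank of a matrix of jets (Theorem~\ref{T1}). It is unbounded already for $m=2$ and $q\geqslant0$ (Theorem~\ref{T3}). The answer to the third question is positive (Theorem~\ref{T1}). Finally, Newton's equation can lose unique solvability for a nonnegative potential (Theorem~\ref{T4}). To our knowledge, no example without bound states or a zero-energy resonance was known.

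The use of $q$-polyharmonic functions and their jets in this problem, and the link with factorization, go back to \cite{BV08,BV10}. We prove the versions that we need. Our examples consist of two concentric barriers of variable transparency. The change of sign on which they rest is akin to that of the Jacobian of harmonic maps and of electric fields in three dimensions, found by Laugesen~\cite{La} and by Briane, Milton and Nesi~\cite{BMN}. We do not use their constructions.

\section{Forward dynamical and spectral problems for the acoustic system}

Let $q\in C_0^\infty(\R^3)$ be real and let $L=-\Delta+q$. As in~\cite{BV26}, we assume throughout that
\begin{equation}\label{reg}
Lp=0,\quad p(x)\to0\ \text{ as }|x|\to\infty\qquad\Longrightarrow\qquad p=0 .
\end{equation}
For $q\geqslant0$ this holds by the maximum principle. It is noted in~\cite{BV26} that if \eqref{reg} fails, then every point is an $s$-point of the first order.

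\subsection{Spectral settings}

Let $G(k)$ be the convolution with $e^{ik|x|}/(4\pi|x|)$. The scattering solution $\psi(k,\theta,x)$, $\theta\in S^2$, is defined by
\begin{equation}\label{LS}
\psi=e^{ik\theta\cdot x}-G(k)q\psi .
\end{equation}
By \eqref{reg} and the Fredholm alternative, $I+G(0)q$ is invertible in the space of continuous functions on a closed ball containing $\supp q$. Hence $\psi$ is analytic near $k=0$, and
\begin{equation}\label{psin}
\psi=\sum_{n\geqslant0}(ik)^n\psi_n(\theta,x),\qquad L\psi_n=-\psi_{n-2},\qquad \psi_n=O(|x|^n)\ \text{ as }|x|\to\infty,
\end{equation}
where $\psi_{-1}=\psi_{-2}=0$.

We use the eigenfunction expansion of Ikebe~\cite{I}. The map
\[
h\mapsto\widehat h(k,\theta)=(2\pi)^{-3/2}\int\overline{\psi(k,\theta,x)}\,h(x)\,dx
\]
is unitary from the continuous subspace of $L$ onto $L_2((0,\infty)\times S^2;k^2dk\,d\theta)$ and turns $L$ into multiplication by $k^2$. Under \eqref{reg}, the orthogonal complement of this subspace is spanned by finitely many eigenfunctions with negative eigenvalues, the \emph{bound states}.

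We fix real homogeneous harmonic polynomials which form an orthonormal basis of $L_2(S^2)$. By $\CY_l$ we denote the set of those of degree at most $l$. It has $(l+1)^2$ elements. The degrees of $Y$ and $Y'$ are always denoted by $j$ and $j'$. Recall that
\[
\int_{S^2}e^{ik\theta\cdot x}Y(\theta)\,d\theta=c_j(ik)^jE_Y(k,x),\qquad
E_Y=Y(x)\sum_{n\geqslant0}c_{jn}(ik|x|)^{2n},
\]
with $c_j,c_{jn}>0$ and $c_{j0}=1$. The function
\[
\Psi_Y(k,x)=\frac{1}{c_j(ik)^j}\int_{S^2}\psi(k,\theta,x)Y(\theta)\,d\theta=\sum_{n\geqslant0}(ik)^np_{Y,n}(x)
\]
solves \eqref{LS} with the incident wave $E_Y$. Its coefficients are real, and
\begin{equation}\label{lead}
p_{Y,2n}=c_{jn}|x|^{2n}Y(x)+O(|x|^{2n-1}),\qquad |x|\to\infty .
\end{equation}
We write $p_Y=p_{Y,0}$, so that $Lp_Y=0$ and $p_Y=Y+O(|x|^{-1})$.

\begin{definition}
For an integer $l$, we denote by $\CP_l$ the space of smooth functions $p$ on $\R^3$ such that $L^mp=0$ for some $m$ and $p=o(|x|^{l+1})$ at infinity.
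\end{definition}

For $q=0$ these are the polynomials of degree at most $l$. Let us check that the dimension does not depend on $q$.

Outside $\supp q$ an element of $\CP_l$ is polyharmonic. Interior estimates in the balls $B(x,|x|/2)$ therefore give $L\CP_l\subset\CP_{l-2}$. If $l<0$ and $0\neq p\in\CP_l$, then the last nonzero term of the sequence $p,Lp,L^2p,\dots$ contradicts \eqref{reg}. Thus $\CP_l=\{0\}$ for $l<0$.

If $l\geqslant0$, $p\in\CP_l$ and $Lp=0$, then $p+G(0)qp$ is a harmonic polynomial of degree at most $l$, and it determines $p$ by \eqref{reg}. So the functions $p_Y$, $Y\in\CY_l$, form a basis of $\CP_l\cap\ker L$. By induction,
\[
\dim\CP_l\leqslant(l+1)^2+\dim\CP_{l-2}\leqslant d_l:=\binom{l+3}{3}.
\]
On the other hand, the leading terms in \eqref{lead} with $j+2n\leqslant l$ form a basis of the polynomials of degree at most $l$. Hence
\begin{equation}\label{basis}
\dim\CP_l=d_l,\qquad \{p_{Y,2n}:\ j+2n\leqslant l\}\ \text{ is a basis of }\CP_l .
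\end{equation}
By \eqref{psin} and \eqref{basis}, a compactly supported distribution $\mu$ satisfies
\begin{equation}\label{low}
\mu|_{\CP_l}=0\quad\Longleftrightarrow\quad\langle\mu,\psi(k,\theta,\cdot)\rangle=O(k^{l+1})\ \text{ as }k\to0,\ \text{ for all }\theta .
\end{equation}

\begin{definition}
Let $a\in\R^3$ and $l\geqslant0$. By $\CK_l(a)$ we denote the space of $p\in\CP_l$ such that $\partial^\alpha p(a)=0$ for $|\alpha|\leqslant l$. By $\CA_l(a)$ we denote the space of distributions $\sum_{|\alpha|\leqslant l}c_\alpha\partial^\alpha\delta_a$ which annihilate $\CP_l$. By $w_l(a)$ and $r_l(a)$ we denote the determinant and the corank of the matrix
\[
\bigl(Y'(\partial)p_Y(a)\bigr)_{Y,Y'\in\CY_l}.
\]
\end{definition}

The matrix $\bigl(\partial^\alpha p_{Y,2n}(a)\bigr)$, where $|\alpha|\leqslant l$ and $j+2n\leqslant l$, is square. Therefore
\begin{equation}\label{square}
\dim\CK_l(a)=\dim\CA_l(a)=\operatorname{corank}\bigl(\partial^\alpha p_{Y,2n}(a)\bigr).
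\end{equation}
If $Lp=0$, then the lowest nonzero homogeneous term $P$ in the Taylor series of $p$ at $a$ is harmonic, and $P(\partial)p(a)>0$ for real $p$. Hence $r_l(a)=\dim(\CK_l(a)\cap\ker L)$. Put $\CK_l(a)=\{0\}$ for $l<0$. Since $L\CK_l(a)\subset\CK_{l-2}(a)$, we get
\begin{equation}\label{corank}
r_l(a)\leqslant\dim\CK_l(a)\leqslant r_l(a)+\dim\CK_{l-2}(a).
\end{equation}

We also need the sign of $w_l$ far from the potential. Replacing each incident polynomial $Y(x)$ by $Y(x-a)$ is a triangular change of basis with unit diagonal, so it does not change $w_l(a)$. The solution with incident polynomial $Y(x-a)$ is $O(|a|^j)$ on $\supp q$. By \eqref{LS}, the entries of the new matrix are
\[
\kappa_j\delta_{YY'}+O(|a|^{j-j'-1}),\qquad \kappa_j>0 .
\]
After conjugation by $\operatorname{diag}(|a|^j)$ the error is $O(|a|^{-1})$. Thus
\begin{equation}\label{far}
w_l(a)>0\quad\text{for all sufficiently large }|a| .
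\end{equation}

\subsection{Dynamical settings}

We fix a centre $a\in\R^3$ and consider the system of \cite{BV08,BV10}:
\begin{equation}\label{dyn}
\left\{\begin{aligned}
&u_{tt}+Lu=0 &&\text{in }\R^3\times\R,\\
&u=0 &&\text{for }|x-a|<-t,\\
&\lim_{s\to\infty}s\,u(a+(s+\tau)\omega,-s)=f(\tau,\omega) &&\text{for }\tau>0,\ \omega\in S^2 .
\end{aligned}\right.
\end{equation}
The space of controls is $\CF=L_2((0,\infty)\times S^2)$. Controls are extended by zero to $\tau\leqslant0$.

For $q=0$ and a smooth compactly supported control the solution is
\[
u_0^f(x,t)=\frac1{2\pi}\int_{S^2}f_\tau(t+\omega\cdot(x-a),\omega)\,d\omega .
\]
By the Plancherel theorem, $\|u_0^f(t)\|_{L_2}=\|f\|$ for $t\leqslant0$, and $f\mapsto u_0^f(0)$ extends to a unitary operator from $\CF$ onto $L_2(\R^3)$. Let $\supp q\subset B(a,R)$. The solution $u^f$ of \eqref{dyn} equals $u_0^f$ for $t\leqslant-R$. For later times,
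\begin{equation}\label{duh}
u^f(t)=u_0^f(t)-\int_{-R}^t\frac{\sin\bigl((t-t')\sqrt L\bigr)}{\sqrt L}\,q\,u_0^f(t')\,dt' .
\end{equation}
These formulas define $u^f\in C(\R;L_2)\cap C^1(\R;H^{-1})$ for all $f\in\CF$, and
\begin{equation}\label{bdd}
\sup_{t\leqslant0}\|u^f(t)\|_{L_2}\leqslant C\|f\| .
\end{equation}

\begin{definition}
The control operator is $Wf=u^f(0)$. By $\CN(a)=\ker W$ we denote the space of null controls, and by $\CD(a)=L_2(\R^3)\ominus\operatorname{Ran}W$ the space of unreachable states. We say that $a$ is an $s$-point if $\CD(a)\neq\{0\}$.
\end{definition}

At $t=0$ the integral in \eqref{duh} is a bounded map from $\CF$ to the $H^1$ functions supported in a fixed ball. So $W$ is the sum of a unitary and a compact operator, and, as in \cite{BV08},
\begin{equation}\label{fred}
\dim\CN(a)=\dim\CD(a)<\infty .
\end{equation}
We use the following notion of order.

\begin{definition}
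For $m\geqslant1$, we denote by $\CD^m(a)$ the space of $h\in L_2(\R^3)$ such that $L^mh=0$ in $\R^3\setminus\{a\}$. The order of an $s$-point $a$ is the least $m$ for which $\CD^m(a)\neq\{0\}$.
\end{definition}

\section{Null controls and unreachable states. Connection of the dynamical and spectral data}

In this section we omit $a$ from the notation for spaces. We compare $\CD$, $\CD^m$ and $\CN$ with the spaces of jets in three steps.

First we show that
\begin{equation}\label{s1}
\CD^m\subset\CD .
\end{equation}
Let $h\in\CD^m$ and $g\in C_0^\infty((0,\infty)\times S^2)$. Differentiation of the control in $\tau$ corresponds to differentiation of the wave in $t$, so
\[
W\partial_\tau^{2m}g=(-L)^mWg .
\]
The function $Wg$ belongs to $H^{2m}(\R^3)$. It vanishes near $a$, because $g$ vanishes for small $\tau$. Hence it is a limit in $H^{2m}$ of functions from $C_0^\infty(\R^3\setminus\{a\})$, and $h$ is orthogonal to $W\partial_\tau^{2m}g$. The controls $\partial_\tau^{2m}g$ are dense in $\CF$, since a square integrable function that is polynomial in $\tau$ is zero. This proves \eqref{s1}.

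Next we show that
\begin{equation}\label{s2}
L^m:\ \CD^m\to\CA_{2m-2}\quad\text{is an isomorphism}.
\end{equation}
The operator $L^m$ is injective on $L_2$ by \eqref{reg}, and it maps $\CD^m$ to distributions in $H^{-2m}$ supported at $a$. A distribution $\mu$ supported at $a$ belongs to $H^{-2m}$ if and only if its order is at most $2m-2$.

Since $H^{2m}$ is the domain of $L^m$, the eigenfunction expansion extends to such $\mu$, with $\widehat\mu=(2\pi)^{-3/2}\langle\mu,\overline\psi\rangle$. Division by $L^m$ can take us out of $L_2$ only at the bottom of the continuous spectrum. So $\mu=L^mh$ for some $h\in L_2$ if and only if
\[
\int_0^1\!\!\int_{S^2}k^{2-4m}\,|\langle\mu,\psi(k,\theta,\cdot)\rangle|^2\,d\theta\,dk<\infty .
\]
Here we may take $\mu$ real. The function $k\mapsto\langle\mu,\psi\rangle\in L_2(S^2)$ is analytic at zero. The integral therefore converges exactly when this function is $O(k^{2m-1})$. By \eqref{low} this means that $\mu\in\CA_{2m-2}$, and \eqref{s2} follows.

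Finally we show that
\begin{equation}\label{s3}
\dim\CN\leqslant\dim\CK_l\quad\text{for all large even }l .
\end{equation}
Let $f\in\CN$ and $u=u^f$. Since $u(0)=0$, the wave $u$ is odd in $t$. Hence it vanishes in the double cone $|x-a|<|t|$, and by \eqref{bdd} it is bounded in $L_2$ for all $t$. For even $l\geqslant0$ we introduce the moments
\[
U_l(x)=\frac1{(l+1)!}\int_{\R}t^{l+1}u(x,t)\,dt .
\]
For $x$ in a bounded set, the integration is over a bounded interval. Integration by parts gives
\[
LU_0=0,\qquad LU_l=-U_{l-2},
\]
so the moments are smooth. The support property of $u$ gives
\begin{equation}\label{mom}
\|U_l\|_{L_2(B(a,r))}\leqslant C_l\,r^{l+2}\|f\|,\qquad 0<r<\infty .
\end{equation}

We use \eqref{mom} at both ends of the range of $r$. If the Taylor series of $U_l$ at $a$ starts in degree $n$, then the left side is of exact order $r^{n+3/2}$ as $r\to0$. Hence $n\geqslant l+1$. For large $r$, interior estimates for polyharmonic functions give $U_l=O(|x|^{l+1/2})$. Thus $U_l\in\CK_l$.

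The kernels of the linear maps $f\mapsto U_l$ on $\CN$ decrease as $l$ grows. If all $U_l$ vanish, then for almost every $x$ all moments of the odd compactly supported function $u(x,\cdot)$ vanish. Then $u=0$ and $f=0$. Since $\CN$ is finite-dimensional, the map $f\mapsto U_l$ is injective for large $l$. This proves \eqref{s3}.

Combining \eqref{s3}, \eqref{square}, \eqref{s2}, \eqref{s1} and \eqref{fred}, we obtain for large $m$
\[
\dim\CN\leqslant\dim\CK_{2m-2}=\dim\CD^m\leqslant\dim\CD=\dim\CN .
\]
So all these dimensions are equal. Together with \eqref{corank} this gives the following description of $s$-points.

\begin{theorem}\label{T1}
Let a real potential $q\in C_0^\infty(\R^3)$ satisfy \eqref{reg}, and let $a\in\R^3$. For every $m\geqslant1$,
\[
\dim\CD^m(a)=\operatorname{corank}\bigl(\partial^\alpha p_{Y,2n}(a)\bigr)_{|\alpha|\leqslant2m-2,\ j+2n\leqslant2m-2}.
\]
For all sufficiently large $m$ we have $\CD(a)=\CD^m(a)$, and this corank equals $\dim\CN(a)$. In particular, every $s$-point has finite order. The point $a$ is an $s$-point if and only if $w_l(a)=0$ for some even $l$, and its order is $l/2+1$ for the least such $l$.
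\end{theorem}

\begin{remark}
Equivalently, $a$ is an $s$-point if and only if, for some even $l$, a nonzero solution of $Lp=0$ is $O(|x|^l)$ at infinity and $O(|x-a|^{l+1})$ at $a$. By \eqref{corank},
\[
\max_{l\ \mathrm{even}}r_l(a)\leqslant\dim\CD(a)\leqslant\sum_{l\ \mathrm{even}}r_l(a).
\]
If $q\geqslant0$, then $w_0>0$ by the maximum principle, so no $s$-point has order one.
\end{remark}

\section{Solution of the controllability problem. The case of a prescribed order}

We look for examples among the nonnegative potentials
\begin{equation}\label{pot}
q(r\omega)=\frac{\lambda}{r^2}\left(\frac{\chi_\eta(r-1)}{b_1(\omega)}+\frac{\chi_\eta(r-2)}{b_2(\omega)}\right),\qquad r>0,\ \omega\in S^2 .
\end{equation}
Here $\lambda>0$, $0<\eta<1/4$, and $\chi_\eta\geqslant0$ is a smooth function with integral one supported in $(-\eta,\eta)$. The smooth positive functions $b_1,b_2$ describe the transparency of the two barriers.

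For small $k$ and a function $v$ on $S^2$, let $u$ solve $(\Delta+k^2)u=0$ in $1<|x|<2$ with $u(\omega)=0$ and $u(2\omega)=v(\omega)$. We define the transmission operator by $T(k)v=u_r|_{r=1}$. On spherical harmonics of degree $j$ it is multiplication by a number $t_j(k)$, and
\begin{equation}\label{t0}
t_j(0)=\frac{2j+1}{2^j-2^{-j-1}}>0 .
\end{equation}
We write $(v,v')=\int_{S^2}vv'\,d\omega$. Our first aim is the formula
\begin{equation}\label{lim}
\lim_{\lambda\to\infty}\lim_{\eta\to0}\ \lambda^2\,Y'(\partial)\Psi_Y(k,0)=\alpha_{j'}(k)\beta_j(k)\bigl(b_2T(k)(b_1Y'),Y\bigr).
\end{equation}
The functions $\alpha_{j'},\beta_j$ are analytic near zero, positive at zero, and independent of $b_1,b_2$. The limits are understood for each Taylor coefficient at $k=0$. They are uniform when $(b_1,b_2)$ runs over a family of smooth positive pairs that is compact in the uniform norm.

Let first $\eta\to0$, and put $B=B(0,3)$. For $r$ near $i=1,2$ we have
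\[
\|u(r\,\cdot)-u(i\,\cdot)\|_{L_2(S^2)}\leqslant C|r-i|^{1/2}\|u\|_{H^1(B)} .
\]
Hence multiplication by $q$, as an operator from $H^1(B)$ to its dual, converges in norm to the operator $\nu$ with the form
\[
\langle\nu u,u'\rangle=\lambda\sum_{i=1}^2\int_{S^2}\frac{u(i\omega)u'(i\omega)}{b_i(\omega)}\,d\omega .
\]
The operator $G(k)$ maps this dual space to $H^1(B)$ and is entire in $k$. The operator $G(0)\nu$ is compact, being a norm limit of compact operators. If $u=-G(0)\nu u$, then $\int_{\R^3}|\nabla u|^2+\langle\nu u,\overline u\rangle=0$, so $u=0$. Thus $I+G(0)\nu$ is invertible.

It follows that for $k$ in a small disc, $\Psi_Y$ converges in $H^1(B)$ to the solution of
\begin{equation}\label{LSnu}
u=E_Y-G(k)\nu u .
\end{equation}
All these functions solve the Helmholtz equation in $|x|<1/2$, so their derivatives at the origin converge too. The convergence is uniform on compact families of $(b_1,b_2)$.

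To let $\lambda\to\infty$, we pass to the traces $v_i(\omega)=u(i\omega)$. The single layer operator of $G(k)$ on the two spheres, from $H^{-1/2}$ to $H^{1/2}$, is entire in $k$ and is a positive definite isomorphism at $k=0$. For $|k|<k_0$, with $k_0$ independent of $\lambda$, it therefore has an analytic inverse with nonnegative real part. This inverse is the Titchmarsh--Weyl matrix of the two spheres,
\[
M(k)=\begin{pmatrix}M_1(k)&-T(k)\\-T(k)&M_2(k)\end{pmatrix}.
\]
It maps the traces of a single layer potential to minus the jumps of $r^2\partial_r$ of this potential. Each entry acts as a scalar on the spherical harmonics of a given degree.

The single layer potential with the same traces as $E_Y$ coincides with $E_Y$ in $|x|<2$. So $M(k)$ maps these traces to a pair $(0,\beta_j(k)Y)$, where $\beta_j(0)=(2j+1)2^{j+1}$. Applying $M(k)$ to the traces of \eqref{LSnu}, we get
\begin{align}
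(M_1+\lambda/b_1)v_1&=Tv_2,\label{m1}\\
(M_2+\lambda/b_2)v_2&=Tv_1+\beta_jY.\label{m2}
\end{align}

Pairing the system with $(\overline{v_1},\overline{v_2})$ and taking the real part gives $\|\lambda v_i\|_{L_2}\leqslant C$. Pairing \eqref{m1} alone with $\overline{v_1}$ then gives $\|\lambda^2v_1\|_{L_2}\leqslant C$. Now we test \eqref{m2}, and then \eqref{m1} multiplied by $\lambda$, against spherical harmonics. In view of these bounds we obtain, weakly in $L_2(S^2)$,
\[
\lambda v_2\to\beta_j\,b_2Y,\qquad \lambda^2v_1\to\beta_j\,b_1T(b_2Y).
\]
Separation of variables in the unit ball gives $Y'(\partial)u(0)=\alpha_{j'}(k)(v_1,Y')$ with $\alpha_{j'}(0)>0$. Since $T$ is symmetric, \eqref{lim} follows for each small $k$. The bounds are uniform in a disc, so the Taylor coefficients converge by Cauchy's formula. The same argument applies along any uniformly convergent sequence of pairs $(b_1,b_2)$ with a positive limit. This gives the stated uniformity.

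We now use \eqref{lim} at $k=0$. By \eqref{t0}, the operator $T(0)$ has the continuous kernel
\[
K(z,\omega)=\sum_Y t_j(0)Y(z)Y(\omega).
\]
All $t_j(0)$ are positive. Therefore the matrix $(K(z_i,z_{i'}))$ is positive definite for any distinct points $z_i\in S^2$.

Let $l\geqslant1$ and $N=(l+1)^2$. For $N$-tuples $z,\omega$ of points of $S^2$ and $n\leqslant l$ we introduce the matrices
\begin{gather*}
\mathbf Y_n(z)=(Y(z_i))_{i\leqslant N,\ Y\in\CY_n},\qquad \mathbf K(z,\omega)=(K(z_i,\omega_{i'}))_{i,i'\leqslant N},\\
\mathbf A_n(z,\omega)=\mathbf Y_n(z)^T\,\mathbf K(z,\omega)\,\mathbf Y_n(\omega).
\end{gather*}
The matrix $\mathbf Y_l$ is square, so
\begin{equation}\label{prod}
\det\mathbf A_l(z,\omega)=\det\mathbf Y_l(z)\,\det\mathbf K(z,\omega)\,\det\mathbf Y_l(\omega).
\end{equation}

Choose $l^2$ points on which the functions of $\CY_{l-1}$ are linearly independent. Complete them to an $N$-tuple with $\det\mathbf Y_l\neq0$. We keep the first $l^2$ points fixed and let the other $2l+1$ points move, all $N$ points remaining distinct. These tuples form a connected analytic manifold. On it the function $\det\mathbf Y_l$ is analytic, is not identically zero, and changes sign when two moving points are exchanged. The open sets where it is positive and negative are thus nonempty and have a dense union. By connectedness they have a common boundary point $z^0$.

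The matrix $\mathbf K(z^0,z^0)$ is positive definite. So is $\mathbf A_n(z^0,z^0)$ for $n<l$, because $\mathbf Y_n(z^0)$ has independent columns. Hence $z^0$ has a connected neighbourhood $U$ such that
\[
\det\mathbf K(z,\omega)>0,\qquad\det\mathbf A_n(z,\omega)>0\qquad(z,\omega\in U,\ n<l).
\]
Take $z^\pm\in U$ with $\pm\det\mathbf Y_l(z^\pm)>0$, and a path $\omega(s)$, $0\leqslant s\leqslant1$, in $U$ from $z^+$ to $z^-$. By \eqref{prod}, $\det\mathbf A_l(z^+,\omega(s))$ is positive at $s=0$ and negative at $s=1$.

Let $b_1$ and $b_2^s$ be obtained from the measures $\sum_i\delta_{z_i^+}$ and $\sum_i\delta_{\omega_i(s)}$ by the heat flow on $S^2$ over a short time. They are smooth and positive. The matrix
\[
\bigl((b_2^sT(0)(b_1Y'),Y)\bigr)_{Y',Y\in\CY_n}
\]
is then as close to $\mathbf A_n(z^+,\omega(s))$ as we wish, uniformly in $s$. We fix such a time, then take $\lambda$ large and $\eta$ small. By \eqref{lim}, formula \eqref{pot} gives a continuous family of nonnegative potentials $q_s$ for which
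\begin{equation}\label{signs}
\begin{gathered}
w_n(0)>0\quad\text{for all }n<l\text{ and all }s,\\
w_l(0)>0\ \text{ for }s=0,\qquad w_l(0)<0\ \text{ for }s=1 .
\end{gathered}
\end{equation}
In particular, $w_l(0)=0$ for some $s$.

The inequality $w_l(0)<0$ persists for all real $q\in C_0^\infty(B)$ that are close to $q_1$ in $C^l$. By Hardy's inequality, such potentials satisfy \eqref{reg} and have no bound states. By \eqref{far}, their determinant $w_l$ vanishes somewhere on every path from the origin to infinity. In view of Theorem~\ref{T1}, we have proved the following statement.

\begin{theorem}\label{T2}
{\rm(a)} For every $m\geqslant2$ there is a nonnegative potential $q\in C_0^\infty(\R^3)$ for which the origin is an $s$-point of order exactly $m$. Thus the absence of bound states does not ensure controllability.

{\rm(b)} For every $l\geqslant1$ there is a nonnegative $q_1\in C_0^\infty(B(0,3))$ with the following property. Every real $q\in C_0^\infty(B(0,3))$ sufficiently close to $q_1$ in $C^l$ has no bound states, and the zero set of its determinant $w_l$ is compact and separates the origin from infinity. For even $l$ this set consists of $s$-points.
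\end{theorem}

\begin{remark}
Replacing $q(x)$ by $\rho^{-2}q(x/\rho)$ dilates the set of $s$-points by the factor $\rho$. So the potentials in {\rm(a)} can be taken arbitrarily small in any $C^n$ norm, at the cost of a large support.
\end{remark}

\section{Solution of the controllability problem. The case of an arbitrarily large defect}

Let $l=2M$ with $M\geqslant1$. We construct a potential \eqref{pot} such that
\begin{equation}\label{goal}
\partial_3p(0)=0\quad\text{for all }p\in\CP_l .
\end{equation}
The inner barrier is chosen first. The transparency of the outer one is then found from a moment problem.

We need the dependence of $T(k)$ on $k$. Let $\Lambda_{ji}$, $i\geqslant1$, be the Dirichlet eigenvalues of $-d^2/dr^2+j(j+1)r^{-2}$ on $(1,2)$. The function $1/t_j$ is the value at $r=2$ of the radial solution with $y(1)=0$, $y'(1)=1$. It is entire of order $1/2$ in $k^2$, with simple zeros $\Lambda_{ji}$. Hence
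\[
t_j(k)=t_j(0)\prod_{i\geqslant1}\bigl(1-k^2/\Lambda_{ji}\bigr)^{-1}=\sum_{n\geqslant0}t_{jn}k^{2n}.
\]
Put $\sigma_j=\sum_i\Lambda_{ji}^{-1}$. Expanding the product, we find
\begin{equation}\label{tjn}
\sigma_j^n/n!\ \leqslant\ t_{jn}/t_j(0)\ \leqslant\ \sigma_j^n .
\end{equation}
Since $\Lambda_{ji}\geqslant\pi^2i^2+j(j+1)/4$, we have $\sigma_j\to0$ as $j\to\infty$. By \eqref{tjn}, the sequences $j\mapsto t_{jn}$, $0\leqslant n\leqslant M$, are linearly independent on any infinite set of indices. So there are distinct positive multiples $j_0,\dots,j_M$ of $2l+1$ such that
\begin{equation}\label{inv}
\det(t_{j_in})_{i,n=0}^M\neq0 .
\end{equation}
We write $T(k)=\sum_nk^{2n}T_n$. By \eqref{t0} and \eqref{tjn}, each $T_n$ is bounded from $L_2(S^2)$ to $C(S^2)$.

Consider the functions of the angle $\varphi$
\[
\gamma_n(\varphi)=\sum_{i=0}^Mt_{j_in}\cos j_i\varphi,\qquad 0\leqslant n\leqslant M .
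\]
They have the following property.

\smallskip
\noindent$(*)$ \emph{If $y_0,\dots,y_M$ are real trigonometric polynomials of degree at most $l$, not all zero, then $\sum_n\gamma_ny_n$ takes both signs.}
\smallskip

Indeed, this sum equals $\sum_i\bigl(\sum_nt_{j_in}y_n\bigr)\cos j_i\varphi$. The frequencies of the $i$-th term have moduli in $[j_i-l,j_i+l]$. These intervals are disjoint and do not contain zero. So the sum has mean zero, and by \eqref{inv} it does not vanish identically. The tuples $(y_n)$ of norm one form a compact set. Therefore $(*)$ also holds for all functions that are uniformly close enough to the $\gamma_n$.

The functions $\omega_3\phi(\omega)$ with smooth $\phi$ are dense in $L_2(S^2)$. We choose a real $\phi$ such that $\omega_3\phi$ is close in $L_2$ to
\[
\sum_{i=0}^M\operatorname{Re}(\omega_1+\mathrm{i}\omega_2)^{j_i}.
\]
Then the restrictions of $T_n(\omega_3\phi)$ to the equator $\omega_3=0$ are uniformly close to $\gamma_n$ and satisfy $(*)$. We fix $\varepsilon>0$ so small that $b_1=1+\varepsilon\phi$ is positive, and put
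\[
g_n=T_n(b_1\omega_3)=t_{1n}\,\omega_3+\varepsilon T_n(\omega_3\phi).
\]
The restrictions of $g_0,\dots,g_M$ to the equator satisfy $(*)$. By continuity, so do their restrictions to all parallels near the equator. Consequently, for real polynomials $P_n$ of degree at most $l$,
\begin{equation}\label{nosign}
\sum_{n=0}^Mg_nP_n\geqslant0\ \text{ on }S^2\quad\Longrightarrow\quad P_0=\dots=P_M=0\ \text{ on }S^2 .
\end{equation}
Indeed, the $P_n$ vanish on these parallels by $(*)$, and then on the whole sphere by analyticity.

Now let $b_2$ run over all smooth positive functions. The vectors of moments
\[
\bigl((b_2g_n,Y)\bigr)_{j+2n\leqslant l}
\]
form a convex cone in $\R^{d_l}$. If this cone were not the whole space, some nonzero linear functional would be nonnegative on it. This would contradict \eqref{nosign}.

Let $e_{Y,n}(b_2)$ be the coefficient of $(ik)^{2n}$ in the right side of \eqref{lim} for $Y'=x_3$. It equals $(-1)^n\alpha_1(0)\beta_j(0)(b_2g_n,Y)$ plus a fixed linear combination of the moments $(b_2g_{n'},Y)$ with $n'<n$. Hence the linear map $e=(e_{Y,n})_{j+2n\leqslant l}$ also sends the smooth positive functions onto $\R^{d_l}$.

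Choose $d_l+1$ such functions whose images are the vertices of a simplex containing the closed unit ball. Their convex combinations give an affine family of positive functions $b_2^y$, $|y|\leqslant1$, with $e(b_2^y)=y$. For the potential \eqref{pot} built from $b_1$ and $b_2^y$, we set
\[
\mathbf e(y)=\bigl(\lambda^2\,\partial_3p_{Y,2n}(0)\bigr)_{j+2n\leqslant l}.
\]
This map is continuous. By \eqref{lim}, we can fix $\lambda$ and $\eta$ so that $|y-\mathbf e(y)|\leqslant1$ for all $|y|\leqslant1$. By Brouwer's theorem the map $y\mapsto y-\mathbf e(y)$ has a fixed point. There $\mathbf e(y)=0$, which is \eqref{goal} by \eqref{basis}.

For this potential, $\partial_3\delta_0\in\CA_{2m-2}(0)$ whenever $2\leqslant m\leqslant M+1$. By \eqref{s2} there are states $h_m\in\CD^m(0)$ with $L^mh_m=\partial_3\delta_0$. Their transforms are $k^{-2m}\,\widehat{\partial_3\delta_0}$, and $\widehat{\partial_3\delta_0}\neq0$ because there are no bound states. So these $M$ states are linearly independent. Since $w_0>0$, the origin has order two. We have arrived at the following result.

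\begin{theorem}\label{T3}
For every $M\geqslant1$ there is a nonnegative potential $q\in C_0^\infty(\R^3)$ for which the origin is an $s$-point of order two and
\[
\dim\CN(0)=\dim\CD(0)\geqslant M .
\]
\end{theorem}

\section{The factorization problem. The case of no bound states}

Suppose that $q$ satisfies \eqref{reg} and has no bound states. Put $\psi_a=e^{-ik\theta\cdot a}\psi$ and $(Qv)(\theta)=v(-\theta)$. We use two classical facts, see~\cite{N89}. First, $e^{-ik\theta\cdot x}\psi(k,\theta,x)$ is analytic for $\operatorname{Im}k>0$ and is continuous and bounded for $\operatorname{Im}k\geqslant0$, uniformly in $\theta$ and locally uniformly in $x$. Second, for real $k$ and all $x$,
\begin{equation}\label{SQ}
\psi_a(k,\cdot,x)=S_a(k)\,Q\,\psi_a(-k,\cdot,x).
\end{equation}
Here the unitary operator $S_a(k)$ in $L_2(S^2)$ is, up to transposition, the scattering matrix of $q(\cdot+a)$.

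Let $\mathbb H^2_\pm$ be the Hardy classes of $L_2(S^2)$-valued functions in the upper and lower half-planes. Newton's method looks for $\psi_a(k,\cdot,a)$ as a solution of \eqref{SQ} in $1+\mathbb H^2_+$. The generalized Marchenko equation is obtained from this problem by the Fourier transform in $k$. We consider the two homogeneous problems
\begin{equation}\label{RH}
F(k)=\pm S_a(k)\,Q\,F(-k),\qquad F\in\mathbb H^2_+ .
\end{equation}
A nonzero solution with the plus sign gives a nonzero solution of the homogeneous Marchenko equation.

A factorization $S_a=A_+A_-$ is called \emph{canonical} if $A_\pm$ and their inverses are bounded and analytic in the respective half-planes. If it exists, then every solution of \eqref{RH} satisfies
\[
A_+^{-1}(k)F(k)=\pm A_-(k)QF(-k)\in\mathbb H^2_+\cap\mathbb H^2_-=\{0\}.
\]

Let $w_l(a)=0$ for some $l$, of either parity. By \eqref{square} and \eqref{corank} there is a nonzero $\mu\in\CA_l(a)$. We put
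\[
F(k,\theta)=k^{-l-1}\langle\mu,\psi_a(k,\theta,\cdot)\rangle .
\]
This function is nonzero by the eigenfunction expansion, and it is regular at $k=0$ by \eqref{low}. For $|k|\geqslant1$ and $\operatorname{Im}k\geqslant0$, the function $\psi_a$ is uniformly bounded in $B(a,1/|k|)$. Interior estimates in this ball give $\langle\mu,\psi_a\rangle=O(|k|^l)$. Thus $F=O((1+|k|)^{-1})$, and $F\in\mathbb H^2_+$. Applying $\mu$ to \eqref{SQ}, we see that $F$ solves \eqref{RH} with the sign $(-1)^{l+1}$. Together with Theorem~\ref{T2}(b) for $l=1$, this gives our last result.

\begin{theorem}\label{T4}
Let $q$ satisfy \eqref{reg} and have no bound states. If $w_l(a)=0$, then problem \eqref{RH} with the sign $(-1)^{l+1}$ has a nonzero solution, and $S_a$ has no canonical factorization.

In particular, there is a nonnegative $q\in C_0^\infty(B(0,3))$ whose generalized Marchenko equation fails to be uniquely solvable at all points of a compact set separating the origin from infinity. The same holds for every real potential in $C_0^\infty(B(0,3))$ sufficiently close to $q$ in $C^1$.
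\end{theorem}

\section{Conclusion and open problems}

Controllability by incoming spherical waves is decided by the polynomially growing solutions at zero energy. Bound states account only for the zeros of the first determinant $w_0$. Each higher determinant can change sign for a nonnegative potential. In our examples the reason is that two points of a sphere can be exchanged without meeting.

Several questions remain. We do not know whether the $s$-points of a potential satisfying \eqref{reg} can fill an open set. They cannot do so in the unbounded component of $\R^3\setminus\supp q$, where each $w_l$ is analytic and, by \eqref{far}, not identically zero. We also do not know whether a spherically symmetric potential without bound states can have $s$-points away from its centre. Finally, it would be useful to describe all the partial indices that the factorization of $S_a$ can have for nonnegative potentials.

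\end{document}
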